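\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\newtheorem{res}[prop]{Result}
\newtheorem{dis}[prop]{Discussion}
\newenvironment{proof}[1][Proof]{\par\noindent{\sl #1. }}{\hfill$\Box$\par\medskip}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\dist{\mathop{\rm dist}\nolimits}
\def\aff{\mathop{\rm aff}\nolimits}
\def\vol{\mathop{\rm vol}\nolimits}
\def\calF{{\cal F}}
\def\calM{{\cal M}}
\def\calR{{\cal R}}

\begin{document}

\title{Approximation orders of spline spaces on periodic triangulations:\\ a universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every local shift-invariant space approximates in the same way, up to the saturation order $k+1$, as the space of \emph{all} $C^{k-1}$ splines of degree $k$ on some periodic triangulation of $\R^d$. This holds for all $d,k\ge2$, and for a range of lower smoothness as well. Consequently, the $L_2$-approximation orders of these spline spaces are exactly the rational numbers in $[0,k+1]$, and the $L_p$-order of a single spline space can vary continuously with $p$. Also, a spline space can have optimal order in every $L_p$ and yet contain no stable local partition of unity. This answers a question of de~Boor and DeVore for the spaces that motivated it.
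\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General}

This paper is about the approximation order of smooth piecewise polynomials on regular meshes, a problem that has driven much of the theory of shift-invariant (SI) spaces. Throughout, $d\ge2$ and $1\le r<k$ are integers, functions are real-valued, a \emph{shift} is a translation by an element of $\Z^d$, and $\Pi_k$ is the space of polynomials of total degree at most $k$.

A {\bf mesh} is the union $\Gamma$ of all shifts of finitely many convex polytopes of dimension $d-1$. Its {\bf cells} are the components of $\R^d\setminus\Gamma$. The {\bf spline space} $\Pi^r_{k,\Gamma}$ consists of all $C^r$ functions that agree on each cell with an element of $\Pi_k$. The main case is that of a {\bf periodic triangulation} $\Delta$: a shift-invariant, face-to-face partition of $\R^d$ into simplices, finitely many modulo shifts. We identify $\Delta$ with its $(d-1)$-skeleton.

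An SI space $S$ generates the stationary ladder $S^h:=\{s(\cdot/h):s\in S\}$, $h>0$. We write $\dist_p(f,S^h):=\inf_{s\in S^h}\|f-s\|_{L_p(\R^d)}$. As in \cite{BDR1,HR}, $S$ {\bf provides approximation order} $\kappa\ge0$ in $L_2$ if
$$\dist_2(f,S^h)\le Ch^\kappa\|f\|_{W_2^\kappa(\R^d)},\qquad f\in W_2^\kappa(\R^d),\quad h>0.$$
The supremum of such $\kappa$ is the {\bf $L_2$-order} of $S$.

The $L_2$-order of a finitely generated SI space was characterized by de~Boor, DeVore and Ron \cite{BDR1,BDR2,BDR3}, and the theory was carried over to Sobolev spaces by Holtz and Ron \cite{HR}. On the spline side, planar triangulations give order $k+1$ when $k\ge3r+2$ \cite{BH2}, and need not do so for smaller $k$ \cite{BH1,BJ}. See \cite{J1} for the three-direction mesh, and \cite{B,BHR} for surveys.

\subsection{Motivation}

The general theory leaves room for behavior that has not been seen in spline spaces. The known bad examples come from specially designed generators. A spline space offers no such freedom, since it contains every function that its mesh allows. One may therefore hope that spline spaces obey a simpler theory. We show that they do not, whenever
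\begin{equation}\label{range}
k=r+1\qquad\hbox{or}\qquad 2k\le r\max\{3,d\}.
\end{equation}
This covers splines of maximal smoothness in all degrees and dimensions, beginning with $C^1$ quadratics in the plane. It also covers any given pair $(r,k)$ once $d$ is large enough.

\begin{dis}\rm
{\bf(1)} With splines on regular meshes in mind, de~Boor and DeVore \cite{BD} asked whether the ladder of $S$ can become dense only if $S$ contains a stable, locally supported partition of unity. Jia \cite{J2} gave a counterexample among SI spaces generated by one piecewise linear function. Holtz and Ron \cite[\S4.8]{HR} built two generators whose order is not attained by any \emph{good superfunction}, that is, by a finite combination of their shifts with nonzero integral. Neither example is a spline space, and the standard singular spline example does have a good superfunction \cite[\S4.7]{HR}. To our knowledge the question has remained open for spline spaces. Theorem~\ref{nolocal} gives a periodic triangulation on which the splines satisfy the optimal Jackson estimate in every $L_p$, although no local approximation scheme converges at all.

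{\bf(2)} All the approximation orders of spline spaces that we know from the literature are integers. Theorem~\ref{rational} shows that the $L_2$-orders of the spaces $\Pi^r_{k,\Delta}$ are precisely the rational numbers in $[0,k+1]$.

{\bf(3)} The known orders of spline spaces are also independent of the norm. For every rational $\theta>0$, Theorem~\ref{pdep} gives a triangulation on which the $L_p$-error, for any Schwartz function with nonzero integral, has the exact size $h^{\min\{\theta(1-1/p),\,k+1\}}$. So a spline space can have full order in $L_\infty$ and fail to converge in $L_1$.

{\bf(4)} All three statements come from Theorem~\ref{main}: every local SI space that contains $\Pi_k$ is equivalent to some $\Pi^r_{k,\Delta}$ by means of local maps that fix $\Pi_k$. Hence, up to order $k+1$, the approximation problem for splines on periodic triangulations contains the one for arbitrary compactly supported generators (Corollary~\ref{generators}). On general polyhedral meshes the same holds without (\ref{range}).
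\end{dis}

The proof builds a mesh whose smoothness conditions enforce a prescribed system of difference equations. The calculus of jumps that we use is the smoothing cofactor method \cite{Wa}, whose kinship with stresses in frameworks is explained in \cite{Wh}. Encoding algebra in small geometric parts is an idea that goes back to von~Staudt, Kempe and Mn\"ev. Panina \cite{P} applied it to realization spaces of stressable graphs, in a setting that involves no approximation. We also exploit supersmoothness (see \cite{FH}) and a perturbed form of the Worsey--Farin split \cite{WF}.

\subsection{Layout of this article}

In \S\ref{prelude} we define the equivalence, state the main theorem and derive its consequence for errors. The theorem is proved for maximal smoothness in \S\ref{maxsec}, extended to lower smoothness in \S\ref{lowsec}, and transferred to triangulations in \S\ref{trisec}. Section~\ref{appsec} contains the applications.

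\section{Local spaces: the prelude}\label{prelude}

\subsection{Local spaces and local maps}

Let $Q:=[0,1)^d$. We call an SI space $S\subset L_{1,\rm loc}(\R^d)$ {\bf local} if it is closed and $S|_Q$ is finite-dimensional. Spline spaces are local. A linear functional on $S$ is {\bf local} if it depends only on the restriction to some bounded set. A linear map $T$ between local spaces is {\bf local} if it commutes with shifts and $(Ts)|_Q$ depends only on the restriction of $s$ to some bounded set.

The following description is standard (cf.\ \cite{J3}). For a finite-dimensional $W\subset L_1(Q)$, let $\calF(W)$ be the space of all $g$ with $g(\cdot+j)|_Q\in W$ for every $j\in\Z^d$. A basis of $W$ identifies $\calF(W)$ with $(\R^m)^{\Z^d}$. This is the algebraic dual of $\calR^m$, where $\calR$ is the ring of Laurent polynomials in the shifts, and it carries the weak$^*$ topology. The closed SI subspaces are thus the annihilators of the submodules of $\calR^m$. Since $\calR$ is Noetherian, \emph{the local subspaces of $\calF(W)$ are exactly the kernels of finite matrices over $\calR$}. In particular, a local subspace of a local space is the joint kernel of the shifts of finitely many local functionals.

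For a finite set $\Phi$ of compactly supported integrable functions, let $S(\Phi)$ consist of all combinations, finite or not, of the shifts of $\Phi$. It is the range of an algebraic adjoint, hence an annihilator, hence local. If $\Phi\subset L_2$, then $S(\Phi)\cap L_2$ is the closed span $S_\Phi(L_2)$ studied in \cite{BDR2,HR}; see \cite{J3}.

\subsection{Equivalence and the main theorem}

{\bf Definition.} Two local spaces that contain $\Pi_k$ are {\bf $k$-equivalent} if there are local maps from each to the other that fix every element of $\Pi_k$.

\medskip
Let $\omega_{k+1}(f,h)_p$ be the $L_p$-modulus of smoothness of order $k+1$. For a local map $T$, let $T^h$ be its dilate, which acts on $S^h$. When $p=\infty$, the function $f$ to be approximated is always taken in $C_0(\R^d)$.

\begin{lem}\label{transfer}
Let $T:S\to S'$ be a local map that fixes $\Pi_k$, and let $S|_Q,S'|_Q\subset L_p(Q)$, $1\le p\le\infty$. Then
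$$\|f-T^hs\|_p\le C\big(\|f-s\|_p+\omega_{k+1}(f,h)_p\big),\qquad f\in L_p,\quad s\in S^h,\quad h>0.$$
\end{lem}

\begin{proof}
By scaling, take $h=1$. By finite-dimensionality, $\|Ts\|_{L_p(Q)}\le C\|s\|_{L_p(G)}$ for some cube $G\supset Q$. Since $f-Ts=(f-q)+T(q-s)$ for $q\in\Pi_k$,
$$\|f-Ts\|_{L_p(j+Q)}\le C\|f-s\|_{L_p(j+G)}+C\inf_{q\in\Pi_k}\|f-q\|_{L_p(j+G)},\qquad j\in\Z^d.$$
Take $\ell_p$-norms in $j$. By Whitney's estimate (see \cite{JS}), the last term contributes at most $C\omega_{k+1}(f,1)_p$.
\end{proof}

\begin{thm}\label{main}
Every local space that contains $\Pi_k$ is $k$-equivalent to $\Pi^r_{k,\Gamma}$ for some mesh $\Gamma$. If (\ref{range}) holds, $\Gamma$ can be taken to be a periodic triangulation. If $d=2$ and $k\le2r+1$, the cells of $\Gamma$ can be taken to be triangles and trapezoids.
\end{thm}

The theorem is the combination of Propositions~\ref{maxprop}, \ref{lowprop}, \ref{highdim} and~\ref{plane} below. As far as errors are concerned, the hypothesis that the space contain $\Pi_k$ can be dropped. Let $\nabla_i$ denote the backward difference in the $i$th coordinate.

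\begin{corol}\label{generators}
Assume (\ref{range}). For every finite set $\Phi$ of compactly supported integrable functions there is a periodic triangulation $\Delta$ such that $S:=\Pi^r_{k,\Delta}$ satisfies
$$\dist_p(f,S^h)+\omega_{k+1}(f,h)_p\ \asymp\ \dist_p(f,S(\Phi)^h)+\omega_{k+1}(f,h)_p$$
for every $p\in[1,\infty]$ with $\Phi\subset L_p$. The constants are independent of $f\in L_p$ and of $h>0$.
\end{corol}

\begin{proof}
Let $W:=S(\Phi)|_Q+\Pi_k|_Q$, and write $S(\Phi)=\ker A$ in $\calF(W)$. The local space $S_+:=\ker(\nabla_1^{k+1}A)$ contains $S(\Phi)$ and $\Pi_k$. By Theorem~\ref{main} and Lemma~\ref{transfer}, it suffices to prove that $\dist_p(f,S(\Phi))\le2\dist_p(f,S_+)$.

Let $g\in S_+\cap L_p$. The sequence $Ag$ lies in $\ell_p$ and is a polynomial in $j_1$, so it does not depend on $j_1$. If $p<\infty$, it vanishes, and $g\in S(\Phi)$. If $p=\infty$, let $\bar g$ be a local limit of a subsequence of $g(\cdot+ne_1)$, $n\to\infty$. Then $A\bar g=Ag$, so $g-\bar g\in S(\Phi)$. Moreover, $\|\bar g\|_\infty\le\|f-g\|_\infty$ because $f\in C_0$.
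\end{proof}

\subsection{Jumps}

For each hyperplane $H$, fix an affine function $\ell=\ell_H$ that vanishes on $H$ and has unit gradient. A point $y\in\Gamma$ is {\bf regular} if $\Gamma$ coincides near $y$ with a hyperplane $H$. The {\bf jump} of a piecewise polynomial at $y$ is its piece on the side $\ell>0$ minus its piece on the side $\ell<0$. We use three familiar facts. A piecewise polynomial is $C^r$ if and only if each jump is divisible by the corresponding $\ell^{r+1}$. It is a single polynomial on any connected open set in which all jumps vanish. Finally, the jumps met on a loop around a flat of codimension two, taken with appropriate signs, add up to zero. Such relations are analyzed with the following well-known lemma.

\begin{lem}\label{powers}
Let $\ell_1,\dots,\ell_m$ be pairwise independent linear forms in two variables. Let $J_i$ be polynomials, divisible by $\ell_i^{\sigma_i}$, with $\sum_iJ_i=0$. If $\sum_i(n+1-\sigma_i)_+\le n+1$, then no $J_i$ has a term of degree $n$. In particular, any $n+1$ or fewer of the powers $\ell_i^n$ are linearly independent.
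\end{lem}

\begin{proof}
Take the terms of degree $n$ and dehomogenize. One has to show that the polynomials $(t-t_i)^j$, $\sigma_i\le j\le n$, are independent for distinct $t_i$. Under the apolar pairing they represent, up to nonzero factors, the derivatives of orders $0,\dots,n-\sigma_i$ at $t_i$. At most $n+1$ Hermite functionals are independent on univariate polynomials of degree at most $n$.
\end{proof}

\section{Splines of maximal smoothness}\label{maxsec}

In this section $r=k-1$, and we write $\Sigma(\Gamma):=\Pi^{k-1}_{k,\Gamma}$. Each jump is now $c\,\ell^k$ with a scalar $c$, its {\bf coefficient}. We use two operations on meshes. Adjoining the knots of a simplex spline adds one free sequence of unknowns, and cutting a hole adds one difference equation. Together they will allow us to impose any local linear condition that $\Pi_k$ satisfies.

To {\bf cut a hole} at a regular point $y$ is to remove from $\Gamma$ a small relatively open $(d-1)$-simplex around $y$, together with its shifts. The splines on the new mesh are those $s\in\Sigma(\Gamma)$ whose jumps at $y+\Z^d$ vanish.

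Suppose that, in some open set, $\Gamma$ is contained in finitely many hyperplanes. On each of them the coefficient of the jump is a piecewise constant function, equal to zero off $\Gamma$. It can change only across flats of codimension two. Lemma~\ref{powers} gives the following rule, valid at every point of such a flat $L$ that lies on none of the hyperplanes other than those containing $L$:
\begin{equation}\label{rule}
\hbox{\it the coefficient changes across $L$ on no hyperplane, or on at least $k+2$ of them.}
\end{equation}

\subsection{Adjoining a simplex spline}

Let $X$ consist of $k+d+1$ points in general position, and let $[X]$ denote the convex hull. A {\bf facet} of $X$ is a simplex $[Y]$ with $Y\subset X$, $|Y|=d$. A {\bf ridge} is a simplex $[Z]$ with $Z\subset X$, $|Z|=d-1$. Each ridge lies in $k+2$ facets. Let $K_X$ be the union of the facets.

\begin{res}[\cite{Mi}]\label{simplex}
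The simplex spline $M_X$ is a $C^{k-1}$ piecewise polynomial of degree $k$, supported in $[X]$, whose jumps lie on $K_X$. Its jump across $[Y]$ has the constant coefficient
\begin{equation}\label{gamma}
\gamma_Y=\frac{c_{k,d}}{\vol_{d-1}[Y]\,\prod_{x\in X\setminus Y}\ell(x)},\qquad \ell=\ell_{\aff Y},\quad c_{k,d}>0.
\end{equation}
\end{res}

Formula (\ref{gamma}) follows by induction on $k$ from Micchelli's identity $D_vM_X=(|X|-1)\sum_x\mu_xM_{X\setminus x}$, valid for $v=\sum\mu_xx$ with $\sum\mu_x=0$. Indeed, if $\mu$ is supported on $Y\cup\{x\}$, then only $M_{X\setminus x}$ jumps across $[Y]$, and $\mu_x=D_v\ell/\ell(x)$.

Call $X$ {\bf generic} if, in addition, every flat of codimension two that lies in three hyperplanes spanned by $X$ is the span of a ridge. This holds outside a proper algebraic set. To see it, let $Y_1,Y_2,Y_3$ be distinct, with at most $d-2$ points common to all three. If some point lies in exactly two of them, their hyperplanes have no common flat of codimension two, by general position. Otherwise the remaining points of $Y_3$ lie in neither $Y_1$ nor $Y_2$, and can be moved so that $\aff Y_3$ does not contain $\aff Y_1\cap\aff Y_2$. Genericity is affinely invariant. We may therefore prescribe any $d+1$ affinely independent points of a generic $X$, and choose the others from a dense set.

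A generic $X$ is {\bf admissible} for $\Gamma$ if it lies in an open convex set $U$ with the following properties. The shifts of $U$ are pairwise disjoint, and $\Gamma\cap U=(H_1\cup\dots\cup H_m)\cap U$ for some $m\ge0$ hyperplanes. Some point of $X$ lies on no $H_i$. Finally, one of these two conditions holds:
\begin{description}
\item{(a)} the sets $H_i\cap U$ are pairwise disjoint, and each $H_i$ is either spanned by $X$ or disjoint from $X$;
\item{(b)} $m=2$, and both $H_1$ and $H_2$ are spanned by $X$.
\end{description}
A facet of $X$ is {\bf free} if it lies in no $H_i$.

\begin{lem}\label{adjoin}
Let $X$ be admissible for $\Gamma$, and let $\Gamma':=\Gamma\cup(K_X+\Z^d)$. Then every element of $\Sigma(\Gamma')$ has a unique representation
$$s+\sum_{j\in\Z^d}a_jM_X(\cdot-j),\qquad s\in\Sigma(\Gamma),$$
and each $a_j$ is a local functional that vanishes on $\Sigma(\Gamma)$.
\end{lem}

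\begin{proof}
Let $g\in\Sigma(\Gamma')$, and let $[Y]$ be a free facet. A flat of codimension two in $\aff Y$ that meets the relative interior of $[Y]$ is not the span of a ridge. So it lies in at most two hyperplanes spanned by $X$, and in at most one further $H_i$. As $3\le k+1$, rule (\ref{rule}) shows that the jump of $g$ is constant on $[Y]$. It is zero on the rest of $\aff Y\cap U$.

Subtract from $g$ the multiple $a_0M_X$ that annuls the jump across $[Y]$. A ridge of $[Y]$ lies in exactly $k+2$ of the hyperplanes in play, and on $\aff Y$ the coefficient no longer changes across it. By (\ref{rule}) it changes on none of them. Hence the jump vanishes on every free facet that shares a ridge with $[Y]$.

Let $x_0\in X$ lie on no $H_i$. The facets that contain $x_0$ are free, and any two of them are joined by a chain of such facets in which neighbors share a ridge. Every other facet shares a ridge with one of them. So the jump vanishes on all free facets, while the remaining facets lie in $\Gamma$. Doing the same in each shift of $U$ leaves an element of $\Sigma(\Gamma)$. Since $a_j\gamma_Y$ is the coefficient of the jump of $g$ across $[Y]+j$, the other assertions follow.
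\end{proof}

\subsection{Making functionals visible}

A functional on $\Sigma(\Gamma)$ is {\bf visible} at a regular point if it is a nonzero multiple of the coefficient of the jump there. A mesh $\Gamma'$ is a {\bf modification} of $\Gamma$ if there is a local bijection $\Sigma(\Gamma)\to\Sigma(\Gamma')$, with local inverse, that fixes $\Pi_k$ and under which all visible functionals remain visible. We identify the two spaces through this bijection.

Here is the basic modification. Let $X$ be admissible, with a facet $[Y_1]\subset H_1$. By (\ref{rule}), the jump of $s\in\Sigma(\Gamma)$ has a constant coefficient $c_i(s)$ on each $H_i\cap U$. Adjoin $K_X+\Z^d$ and cut a hole in $[Y_1]$. By Lemma~\ref{adjoin}, the splines on the new mesh are exactly
\begin{equation}\label{attach}
s+\sum_ja_jM_X(\cdot-j),\qquad s\in\Sigma(\Gamma),\qquad a_j=-c_1(s(\cdot+j))/\gamma_{Y_1}.
\end{equation}
Each $c_i$ is still visible on $(H_i\cap U)\setminus[X]$, and nothing has changed outside the shifts of $[X]$. So this is a modification. We call it {\bf attaching $X$ along $[Y_1]$}. It makes $c_1$ visible on every free facet of $X$.

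\begin{lem}\label{sum}
If $\lambda$ and $\mu$ are visible, then $\lambda+\mu$ is visible after a modification.
\end{lem}

\begin{proof}
Let $\lambda$ and $\mu$ be visible at $y\in H$ and $y'\in H'$, where $H,H'$ are the hyperplanes of the mesh at these points.

\emph{Step 1: bringing the two functionals together.} Consider a segment $[y,y'']$, with $y''\notin\Gamma$, that is not parallel to a lattice vector and meets $\Gamma$ only at regular points, transversally. A thin convex neighborhood $U$ of it has disjoint shifts and meets $\Gamma$ in disjoint hyperplane sections. A generic $X$ with $d$ points in $H$ near $y$, and all others near $y''$, is admissible of type (a). Attaching it along its facet in $H$ makes $\lambda$ visible on the free facets.

By doing this once with a short segment, we may assume $H\ne H'$. The lines that join points of $H$ near $y$ to points of $H'$ near $y'$ then contain an open set of lines. So, after moving $y$ and $y'$ slightly, we can choose a segment as above with $y'$ in its interior. Attach a corresponding $X$. The hyperplane $H'$ separates the points of $X$ near $y$ from the others, so it cuts the relative interior of a free facet on the boundary of $[X]$. Near a point of this intersection, the new mesh is the union of exactly two hyperplanes $H_1,H_2$. The coefficients of the jumps across them are $\alpha\lambda$ and $\beta\mu$, with $\alpha\beta\ne0$.

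\emph{Step 2: adding them.} Take that point as the origin. Choose a generic $X$ that consists of a set $Z\subset H_1\cap H_2$ of $d-1$ points, points $y_1\in H_1$ and $y_2\in H_2$, and $k$ further points. Put $Y_i:=Z\cup\{y_i\}$. We can arrange that $\gamma_{Y_2}/\gamma_{Y_1}=-\beta/\alpha$. Indeed, by (\ref{gamma}) the ratio changes sign when one of the further points is moved across $H_1$. A linear map that multiplies $\ell_{H_1}$ by $t>0$ and preserves $\ell_{H_2}$ multiplies the ratio by $t^k$.

Now shrink $X$ toward the origin until it is admissible of type (b). This does not affect the ratio. Attach $X$ along $[Y_1]$. By (\ref{attach}), the jump across $[Y_2]$ has the coefficient
$$\beta\mu-(\gamma_{Y_2}/\gamma_{Y_1})\,\alpha\lambda=\beta(\lambda+\mu).$$
\end{proof}

\begin{corol}\label{subspace}
Every local space $S'$ with $\Pi_k\subset S'\subset\Sigma(\Gamma)$ is $k$-equivalent to $\Sigma(\Gamma')$ for some mesh $\Gamma'$.
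\end{corol}

\begin{proof}
The space $S'$ is the joint kernel of the shifts of finitely many local functionals that vanish on $\Pi_k$. They depend only on the restriction to some open ball. On the finite-dimensional space of these restrictions, the joint kernel of the jumps in the ball is $\Pi_k$. So each of the functionals is a finite sum of visible ones. By Lemma~\ref{sum}, a sequence of modifications makes all of them visible. Cut a hole at a point where each one is visible.
\end{proof}

\subsection{Universality for maximal smoothness}

\begin{prop}\label{maxprop}
Every local space $S\supset\Pi_k$ is $k$-equivalent to $\Sigma(\Gamma)$ for some mesh $\Gamma$.
\end{prop}

\begin{proof}
Let $N$ be a box spline with $k+d$ integer directions, any $d$ of which are independent. It is a $C^{k-1}$ spline of degree $k$ on a mesh $\Gamma_0$, and its shifts reproduce $\Pi_k$ \cite{BHR}. Hence, for a suitable bounded and compactly supported $\nu$, the quasi-interpolant
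$$\Lambda s:=\sum_jN(\cdot-j)\int s(j+y)\nu(y)\,dy$$
is a local map $S\to\Sigma(\Gamma_0)$ that fixes $\Pi_k$.

Put $W:=S|_Q$. Adjoin to $\Gamma_0$, one after another, $\dim W$ small generic sets $X$ with disjoint convex hulls inside a cell. By Lemma~\ref{adjoin}, the resulting space $\Sigma(\Gamma_1)$ is identified with $\Sigma(\Gamma_0)\oplus\calF(W)$ by local maps, and $q\in\Pi_k$ corresponds to $(q,0)$. Let $P:\Sigma(\Gamma_0)\to\calF(W)$ be the $L_2$-projection onto $\Pi_k$ on each shift of $Q$. Define
$$S':=\{(u,g):\ Pu+g\in S\}\subset\Sigma(\Gamma_1).$$
This is a local space that contains $\Pi_k$. The maps $(u,g)\mapsto Pu+g$ and $s\mapsto(\Lambda s,\,s-P\Lambda s)$ show that it is $k$-equivalent to $S$. Apply Corollary~\ref{subspace}.
\end{proof}

\section{Splines of lower smoothness}\label{lowsec}

We now show that small changes in a mesh can force one extra order of smoothness across it. By downward induction on $r$, the next result and Proposition~\ref{maxprop} prove the first assertion of Theorem~\ref{main}.

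\begin{prop}\label{lowprop}
Let $1\le r\le k-2$. For every mesh $\Gamma$ there is a mesh $\Gamma'$ such that $\Pi^r_{k,\Gamma'}$ is $k$-equivalent to $\Pi^{r+1}_{k,\Gamma}$.
\end{prop}

\begin{proof}
Recall that a box spline with $n$ directions has degree $n-d$, and that it is $C^{j-2}$ across any hyperplane that omits at least $j$ of the directions \cite{BHR}.

In the plane, take the direction $(1,0)$ and $r+1$ further distinct directions in the open first quadrant, two of them repeated twice. The box spline with these $r+4$ directions is $C^r$ and has degree $r+2$. Near the origin it is homogeneous, with its jumps on $r+2$ rays. It is $C^{r+1}$ across the $x_1$-axis. So near the origin, in the sector of its support next to that axis, it is a positive multiple of $x_2^{r+2}$.

For $d>2$, give these directions generic further coordinates and add $e_3,\dots,e_d$. Consider a hyperplane whose normal has $t$ nonzero entries among its last $d-2$. It contains $d-2-t$ of the added directions. It contains at most $t+2$ of the lifted ones, since any three of the planar directions span $\R^2$ and the lifts are generic. So the box spline is again $C^r$ of degree $r+2$. Near $y:=(0,0,\frac12,\dots,\frac12)$ it equals the planar one, as a function of $(x_1,x_2)$.

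Call this box spline $N$, normalized to equal $x_2^{r+2}$ in the above sector near $y$. Its support is convex and lies in $\{x_1,x_2\ge0\}$. Let $K$ be the closure of the set on which
$$g:=(x_2)_+^{r+2}-N$$
has a nonzero jump. Off the support of $N$, the set $K$ coincides with $\{x_2=0\}$. Near $y$ it consists of at most $r+2$ half-hyperplanes with a common boundary. No two of them are coplanar, and one of them is $\{x_2=0,\ x_1\le0\}$.

The set of regular points of $\Gamma$ has finitely many components modulo shifts. For each one, choose a small ball in which $\Gamma$ is a hyperplane $H=\{\ell=0\}$. In that ball choose finitely many points of $H$ such that any polynomial in $\Pi_k$ that vanishes on them vanishes on $H$. At each of these points, replace $H$ by a small similar copy of $K$, with $y$ placed at the point and $x_2$ proportional to $\ell$. Let $N_y$ be the corresponding copy of $N$, normalized so that $\ell_+^{r+2}-N_y$ has its jumps on that copy of $K$. Take the copies so small that the supports of the $N_y$ lie in disjoint smaller balls. Extend periodically to get $\Gamma'$.

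Let $s\in\Pi^r_{k,\Gamma'}$. In each ball, and off the supports of the $N_y$, it is one polynomial $P_+$ on the side $\ell>0$ and one polynomial $P_-$ on the other side. Write $P_+-P_-=c\,\ell^{r+1}$. This is one of the at most $r+2$ jumps met on a loop around the common boundary at $y$. By Lemma~\ref{powers}, the terms of degree $r+1$ at $y$ in the resulting relation vanish separately. So $c(y)=0$ at all the chosen points, and $\ell^{r+2}$ divides $P_+-P_-$. Replacing $s$ by $P_\pm$ throughout each ball therefore defines a local map into $\Pi^{r+1}_{k,\Gamma}$.

Conversely, let $s\in\Pi^{r+1}_{k,\Gamma}$ have the jump $c_y\ell^{r+2}$ at $y$, so that $\deg c_y\le k-r-2$. Then $s-\sum_yc_yN_y$, summed over all chosen points and their shifts, lies in $\Pi^r_{k,\Gamma'}$. Both maps fix $\Pi_k$.
\end{proof}

\section{Triangulations}\label{trisec}

It remains to refine a given mesh to a triangulation without changing the $k$-equivalence class of its spline space. We do this by adding only pieces across which the jump is forced to vanish. The one exception is that of planar $C^1$ quadratics, where some harmless compactly supported splines also appear.

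\subsection{Three or more dimensions}

The Alfeld split divides an $n$-simplex into the $n+1$ cones from an interior point. The following is a case of Schenck's dimension formula, which was conjectured by Foucart and Sorokina.

\begin{res}[\cite{Sc}]\label{alfeld}
On the Alfeld split of an $n$-simplex, every $C^r$ spline of degree at most $k$ is a polynomial, provided that $r$ is even and $2k\le r(n+1)$, or that $r$ is odd and $2k<(r+1)(n+1)$.
\end{res}

If $d\ge3$ and (\ref{range}) holds, then either $2k\le rd$ or $(r,k)=(1,2)$. In both cases the result applies with $n=d-1$ and with $n=d$.

\begin{prop}\label{highdim}
Let $d\ge3$ and assume (\ref{range}). Every mesh $\Gamma$ is contained in a periodic triangulation $\Delta$ with $\Pi^r_{k,\Delta}=\Pi^r_{k,\Gamma}$.
\end{prop}

\begin{proof}
Start from any periodic triangulation that has $\Gamma$ as a subcomplex, and split each $d$-simplex $\sigma$ at its barycenter $b_\sigma$. Let $F\not\subset\Gamma$ be a $(d-1)$-face of the starting triangulation, shared by $\sigma$ and $\sigma'$. Choose $b_F$ close to the barycenter of $F$, but not in $\aff F$. Replace the two simplices $[F,b_\sigma]$ and $[F,b_{\sigma'}]$ by the $2d$ cones from $b_F$ over the boundary of their union. Doing this periodically for all such $F$ gives $\Delta$.

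Let $s\in\Pi^r_{k,\Delta}$. Around the edge $[b_F,b_\sigma]$ there are $d$ simplices. Locally they form the product of a line with an Alfeld split in dimension $d-1$. Expanding $s$ in powers of the variable along the line and applying Result~\ref{alfeld}, we see that $s$ is a single polynomial on these $d$ simplices. Near $b_\sigma$, then, $s$ is a spline on the Alfeld split of $\sigma$. By Result~\ref{alfeld} again, it is one polynomial $P_\sigma$ on all simplices that contain $b_\sigma$.

Finally, $P_\sigma$ and $P_{\sigma'}$ meet along the $d$ cones from $b_F$ over the facets of $F$. These span $d$ distinct hyperplanes, because $b_F\notin\aff F$. So $P_\sigma-P_{\sigma'}$ is divisible by a polynomial of degree $d(r+1)>k$, and it vanishes. Thus $s$ has no jump off $\Gamma$.
\end{proof}

\subsection{The plane}

Lemma~\ref{powers} has the following consequence at a vertex of a planar mesh. Suppose that the edges there with possibly nonzero jumps lie on at most two lines and $k\le2r+1$, or on at most three lines and $2k\le3r+1$. Then any of these edges that is alone on its line has zero jump.

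\begin{prop}\label{plane}
Let $d=2$, and let $\Gamma$ be a nonempty mesh. If $k\le2r+1$, there is a mesh with the same spline space whose cells are triangles and trapezoids. If (\ref{range}) holds, there is a periodic triangulation $\Delta$ with $\Pi^r_{k,\Delta}$ $k$-equivalent to $\Pi^r_{k,\Gamma}$.
\end{prop}

\begin{proof}
\emph{Step 1: trapezoids.} View $\Gamma$ as a periodic planar graph with bounded edges. Choose a direction of irrational slope that is not parallel to any line through two vertices. From each vertex, draw the two segments in this direction up to their first intersection with $\Gamma$. These exist because a ray of irrational slope is dense on the torus. The cells of this usual trapezoidal decomposition are triangles and trapezoids. Each new segment ends at an interior point of an old edge, where only two lines meet. So its jump vanishes if $k\le2r+1$.

\emph{Step 2: triangles.} From now on assume (\ref{range}), that is, $2k\le3r$ or $(r,k)=(1,2)$. In both cases $2k\le3r+1$. On one side of each trapezoid choose a point that is not yet a vertex, and join it to the two opposite corners. Only three lines meet at that point, so the two new jumps vanish. We now have a periodic tiling by triangles with the original spline space. It may have hanging nodes, that is, vertices in the interior of a side of a triangle.

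\emph{Step 3: hanging nodes.} Let $v$ be a hanging node on the side $v_1v_2$ of the triangle $v_1v_2v_3$. Use affine coordinates in which $v_1=(0,0)$, $v_2=(6,0)$, $v_3=(3,6)$. Put
$$w_1:=(2,2),\qquad w_2:=(4,2),\qquad z:=(3,3/2),$$
so that $z$ is the intersection of $v_1w_2$ and $v_2w_1$. Add the edges
$$w_1w_2,\qquad w_iv_i,\quad w_iv_3,\quad w_iz,\quad zv_i\quad(i=1,2),\qquad zv,$$
and their shifts. This cuts the triangle into eight triangles. It removes $v$ as a hanging node of that triangle and creates no new one. So finitely many such steps produce a periodic triangulation, and it suffices to show that one step preserves the $k$-equivalence class.

Each $w_i$ has four edges, on four distinct lines. Suppose that the jump $J$ across $w_1w_2$ vanishes. Then the three-line rule, applied at $w_1$, at $w_2$ and then at $z$, shows that all the new jumps vanish.

Let $2k\le3r$, and suppose $J\ne0$. Write $J=c\,\ell^\sigma$, where $\ell$ vanishes on $w_1w_2$ and does not divide $c$. Let $D$ be the smaller of the orders of the zeros of $J$ at $w_1$ and $w_2$. Then $r+1\le\sigma\le D\le k$. The restriction of $c$ to the line is nonzero, has degree at most $k-\sigma$, and has two zeros of order at least $D-\sigma$. Hence $\sigma\ge2D-k$. Lemma~\ref{powers}, with $n=D$ at the endpoint where the order is $D$, gives
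$$3(D-r)+(D+1-\sigma)\ge D+2,\qquad\hbox{that is,}\qquad\sigma\le3D-3r-1.$$
Together these give $3r+1-k\le D\le k$, a contradiction. So the spline space is unchanged.

Let $(r,k)=(1,2)$. The simplex spline with knots $v_1,v_2,v_3,w_1,w_2$ belongs to the new space, is supported in the triangle, and has a nonzero jump across $w_1w_2$. Subtracting multiples of its shifts annuls $J$ in every shift of the triangle. This is a local map onto the old space that fixes $\Pi_2$. The inclusion is such a map in the other direction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Approximation orders of spline spaces}\label{appsec}

In this section we assume (\ref{range}). We first introduce a family of model spaces whose errors can be computed, and then apply Theorem~\ref{main} to three of its members.

We shall use the usual saturation bound. If $f$ is smooth and $f\notin\Pi_k$, then every $S=\Pi^r_{k,\Delta}$ satisfies
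\begin{equation}\label{sat}
\dist_p(f,S^h)\ge c\,h^{k+1}\qquad\hbox{for small $h$.}
\end{equation}
It follows from Taylor's formula on the simplices inside a ball where some derivative of order $k+1$ stays away from zero.

\subsection{Model spaces}

For sequences $u,w$ on $\Z^d$, define a function $E(u,w)$ as follows. On $j+Q$ it is the polynomial in $\Pi_k$ that interpolates $u$ on $\{j+\alpha:\alpha\in\Z_+^d,\ |\alpha|\le k\}$, plus $w(j)(x_1-j_1)^{k+1}$. This piece determines $u(j)$ and $w(j)$. Hence
\begin{equation}\label{stable}
\|E(u,w)\|_p\asymp\|u\|_{\ell_p}+\|w\|_{\ell_p},\qquad1\le p\le\infty.
\end{equation}
Let $A,B\in\calR$ be difference operators, with $A$ annihilating $\Pi_k$. Then
$$\calM_{A,B}:=\{E(u,w):\ Au=Bw\}$$
is a local space that contains $\Pi_k$. We denote by $S_{A,B}$ a spline space $\Pi^r_{k,\Delta}$, on a periodic triangulation, that is $k$-equivalent to it.

We identify difference operators with their symbols, and write $t_i(\xi):=|1-e^{-{\rm i}\xi_i}|^2$ and $t:=t_1+\dots+t_d$. On $[-\pi,\pi]^d$ we have $t_i\asymp\xi_i^2$ and $t\asymp|\xi|^2$.

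\subsection{The set of $L_2$-orders}

\begin{res}[\cite{BDR2,BDR3}; see also {\cite[\S\S2.1, 4.1]{HR}}]\label{bdr}
Let $\Phi\subset L_2$ be finite. Then $S_\Phi(L_2)$ consists of all $f\in L_2$ with $\widehat f=\tau^*\widehat\Phi$ for a measurable $2\pi$-periodic $\tau$. Let $G:=\sum_{\alpha\in2\pi\Z^d}(\widehat\Phi\widehat\Phi^*)(\cdot+\alpha)$ be invertible a.e. Then $S_\Phi(L_2)$ provides approximation order $\kappa$ if and only if $1-\widehat\Phi^*G^{-1}\widehat\Phi=O(|\cdot|^{2\kappa})$ a.e.\ near the origin.
\end{res}

\begin{thm}\label{rational}
As $\Delta$ runs over the periodic triangulations of $\R^d$, the $L_2$-order of $\Pi^r_{k,\Delta}$ takes exactly the values in $\mathbb Q\cap[0,k+1]$.
\end{thm}

\begin{proof}
\emph{No other value occurs.} Write $S:=\Pi^r_{k,\Delta}$ as the kernel of a matrix over $\calR$. Choose a basis, with entries in $\calR$, of the kernel of this matrix over the field of rational functions. It corresponds to a set $\Phi$ of compactly supported splines, and it gives a basis for the kernel of the symbol at almost every $\xi$. So $S\cap L_2=S_\Phi(L_2)$ by Result~\ref{bdr}, and $G$ is a trigonometric polynomial matrix that is invertible a.e. (If $\Phi$ is empty, the order is $0$.)

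The function $e:=1-\widehat\Phi^*G^{-1}\widehat\Phi$ is a bounded quotient of real-analytic functions. Hence $\rho\mapsto\sup\{e(\xi):|\xi|<\rho,\ \det G(\xi)\ne0\}$ is subanalytic, and has a Puiseux expansion at $0$ (see \cite{BM}). By (\ref{sat}) it is not identically zero. So it is comparable to $\rho^{2\kappa}$ for a rational $\kappa\ge0$. This $\kappa$ is the $L_2$-order, and $\kappa\le k+1$ by (\ref{sat}).

\emph{Every such value occurs.} Let $B\ne0$ and $\epsilon:=|A|/(|A|^2+|B|^2)^{1/2}$. We claim that, for $0\le\kappa\le k+1$, the space $\calM:=\calM_{A,B}$ provides order $\kappa$ if and only if $\epsilon\le C|\xi|^\kappa$ a.e.\ on $[-\pi,\pi]^d$.

By scaling, order $\kappa$ is equivalent to the estimate $\dist_2(f,\calM)\le C\||\xi|^\kappa\widehat f\|_2$ for all $f$. For the part of $\widehat f$ outside $[-\pi,\pi]^d$ this estimate is trivial. So let $\widehat f$ be supported in that cube, and put $F:=f|_{\Z^d}$. Taylor's formula and the Sobolev embedding give
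$$\|f-E(F,0)\|_2\le C\||\xi|^{k+1}\widehat f\|_2.$$
By (\ref{stable}), the square of $\dist_2(E(F,0),\calM)$ is comparable to the infimum of $\|F-u\|_{\ell_2}^2+\|w\|_{\ell_2}^2$ subject to $Au=Bw$. Minimizing at each frequency shows that this infimum is a constant multiple of $\|\epsilon\widehat f\|_2^2$. The claim follows. Since $\omega_{k+1}(f,h)_2\le Ch^\kappa\|f\|_{W_2^\kappa}$, Lemma~\ref{transfer} shows that the same criterion holds for $S_{A,B}$.

Given a rational $\kappa\in[0,k+1]$, write $1+\kappa=l/n$ with positive integers $l,n$ and $2l\ge k+1$. Take
$$A:=\nabla_1^{2l-1}\nabla_2,\qquad B:=t_2^n+t^l.$$
Then $|A|\le|\xi|^{2l-1}|\xi_2|$. By the weighted inequality of arithmetic and geometric means,
$$B\asymp\xi_2^{2n}+|\xi|^{2l}\ge|\xi_2|\,|\xi|^{2l-l/n}.$$
So $\epsilon\le C|\xi|^\kappa$. On the curve $\xi=(\rho,\rho^{l/n},0,\dots,0)$, $\rho\to0$, we have $\epsilon\asymp\rho^\kappa$, and $\epsilon$ is continuous off the origin. Hence the $L_2$-order of $S_{A,B}$ is $\kappa$.
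\end{proof}

\subsection{Dependence on the norm}

The $L_2$-order refers to the worst case in a Sobolev ball. The next result exhibits fractional rates for individual smooth functions.

\begin{thm}\label{pdep}
For every rational $\theta>0$ there is a periodic triangulation $\Delta$ such that $S:=\Pi^r_{k,\Delta}$ satisfies
$$\dist_p(f,S^h)\asymp h^{\min\{\theta(1-1/p),\ k+1\}},\qquad h\to0,$$
for every $1\le p\le\infty$ and every Schwartz function $f$ with $\int f\ne0$. The upper bound holds for all Schwartz functions.
\end{thm}

\begin{proof}
Write $1+\theta=a/b$ with positive integers $a,b$ and $a\ge k+1$. Let $S:=S_{A,B}$ with $A:=\nabla_1^a$, $B:=\nabla_2^b$. Put $F(j):=f(hj)$ and
$$e(h):=h^{d/p}\inf\{\|F-u\|_{\ell_p}+\|w\|_{\ell_p}:\ Au=Bw\}.$$
The interpolation error $h^{d/p}\|f(h\cdot)-E(F,0)\|_p$ and the modulus $\omega_{k+1}(f,h)_p$ are both $O(h^{k+1})$. So Lemma~\ref{transfer}, (\ref{stable}) and (\ref{sat}) give $\dist_p(f,S^h)\asymp e(h)+h^{k+1}$ for $f\ne0$. Let $R:=\lceil h^{-a/b}\rceil$, so that $hR\asymp h^{-\theta}$ and $h^aR^b\asymp1$. With $1/p':=1-1/p$, we must show that $e(h)\asymp(hR)^{-1/p'}$.

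\emph{Upper bound.} On $\Z$, let $m$ be the uniform probability distribution on $\{0,\dots,R-1\}$, and let $\delta$ be the unit mass at $0$. Then $\delta-m=\nabla g$, where $g$ is supported on the same set and $0\le g\le1$. Put $G:=g^{*b}$ and $K:=\delta-(\delta-m)^{*b}$. Then $\delta-K=\nabla^bG$, and
$$\|K\|_{\ell_p}\le2^bR^{-1/p'},\qquad\|G\|_{\ell_p}\le R^{b-1/p'}.$$
With convolutions taken in the second variable, set $u:=F-K*F$ and $w:=G*AF$. Then $Au=Bw$.

Consider the mixed norm that is $\ell_1$ in $j_2$, followed by $\ell_p$ in the other variables. In it, $F$ and $h^{-a}AF$ are $O(h^{-1-(d-1)/p})$. Young's inequality in $j_2$ now gives
$$h^{d/p}\big(\|F-u\|_{\ell_p}+\|w\|_{\ell_p}\big)\le C(1+h^aR^b)(hR)^{-1/p'}.$$

\emph{Lower bound.} The function $\int f\,dx_2$ is a nonzero Schwartz function of the remaining variables, so its $a$th derivative in $x_1$ is not identically zero. Hence there is $\chi\in C_c^\infty(\R^d)$ with
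$$I:=\int D_1^af(x)\,\chi(x_1,0,x_3,\dots,x_d)\,dx\ne0.$$
Put $y(j):=\chi(hj_1,j_2/R,hj_3,\dots,hj_d)$. Since $hR\to\infty$, Riemann sums give $\langle AF,y\rangle=h^{a-d}(I+o(1))$. If $Au=Bw$, then
$$\langle AF,y\rangle=\langle F-u,A^*y\rangle+\langle w,B^*y\rangle.$$
The sequences $A^*y$ and $B^*y$ are $O(h^a)$, and are supported on $O(Rh^{1-d})$ points. By H\"older's inequality,
$$\|F-u\|_{\ell_p}+\|w\|_{\ell_p}\ge c\,h^{-d}(Rh^{1-d})^{-1/p'}=c\,h^{-d/p}(hR)^{-1/p'}.$$
\end{proof}

\subsection{Optimal order without a local scheme}

A {\bf stable local partition of unity} in $S$ is a locally finite family $(\psi_i)\subset S$, with supports of uniformly bounded diameter, such that $\sum\psi_i=1$ and $\sum|\psi_i|$ is bounded.

\begin{thm}\label{nolocal}
There is a periodic triangulation $\Delta$ such that $S:=\Pi^r_{k,\Delta}$ has the following properties.
\begin{description}
\item{(i)} $\dist_p(f,S^h)\le C\omega_{k+1}(f,h)_p$ for all $1\le p\le\infty$, all $f\in L_p$ and all $h>0$.
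\item{(ii)} If $s_h\in S^h$ are supported in a fixed bounded set and converge to $f$ in $L_1$ along some sequence $h\to0$, then $\int f=0$.
\item{(iii)} $S$ contains no stable local partition of unity. No compactly supported $\psi\in S$ with $\widehat\psi(0)\ne0$ generates a space of positive $L_2$-order. In particular, $S$ has no good superfunction.
\end{description}
\end{thm}

\begin{proof}
Let $S:=S_{A,B}$ and $\calM:=\calM_{A,B}$, with $A:=\nabla_1^{k+d+4}$ and $B:=t$.

(i) By Lemma~\ref{transfer} and scaling, it suffices to prove the estimate for $\calM$ and $h=1$. Choose a bounded, compactly supported $\nu$ with $\int q\nu=q(0)$ for all $q\in\Pi_k$, and put $u(j):=\int f(j+y)\nu(y)\,dy$. The map $f\mapsto E(u,0)$ is bounded on $L_p$, acts locally and fixes $\Pi_k$. So $\|f-E(u,0)\|_p\le C\omega_{k+1}(f,1)_p$, as in the proof of Lemma~\ref{transfer}.

The periodic function $(1-e^{-{\rm i}\xi_1})^{d+3}/t(\xi)$ is of class $C^d$. Hence it is the symbol of a sequence $\mu\in\ell_1$. Then $w:=\mu*\nabla_1^{k+1}u$ satisfies $Au=Bw$, and
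$$\|w\|_{\ell_p}\le C\|\nabla_1^{k+1}f\|_p\le C\omega_{k+1}(f,1)_p.$$
By (\ref{stable}), $E(u,w)\in\calM$ is the required approximant.

(ii) The ring $\calR$ has unique factorization. The only prime factor of $A$ is $\nabla_1$, and it does not divide $t$ because $d\ge2$. So every finitely supported solution of $Au=Bw$ has the form $u=Bv$, $w=Av$, with $v$ finitely supported. Thus $\sum u=\sum w=0$, and every compactly supported element of $\calM$ has integral zero.

Let $T:S\to\calM$ be a local map that fixes $\Pi_k$. The functions $T^hs_h$ have compact support, hence integral zero. By Lemma~\ref{transfer} they converge to $f$ in $L_1$.

(iii) Given a stable local partition of unity, add up the $\psi_i$ whose supports meet the ball $\{|x|\le1/h\}$, and dilate the sum by $h$. The resulting elements of $S^h$ have supports in a fixed bounded set, and converge in $L_1$ to the characteristic function of the unit ball. This contradicts (ii).

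If $\psi$ is compactly supported, $\widehat\psi(0)\ne0$, and $\psi$ provides a positive order, then $\widehat\psi$ vanishes on $2\pi\Z^d\setminus0$ by Result~\ref{bdr}. The shifts of $\psi/\widehat\psi(0)$ would then form a stable local partition of unity.
\end{proof}

We end with two comments on the scope of these results.
\begin{itemize}
\item The hypotheses $d\ge2$ and $r\ge1$ cannot be dropped, since univariate splines and $C^0$ splines on triangulations always have local quasi-interpolants of order $k+1$. For maximal smoothness, Theorem~\ref{main} therefore covers every case in which it can hold. Our triangulations are complicated, but each one is fixed and periodic, so its dilates are shape-regular and quasi-uniform.
\item For lower smoothness, some restriction on $(r,k)$ is necessary on triangulations, by \cite{BH2}. We do not claim that (\ref{range}) is the best one. In particular, for planar $C^1$ cubics we have proved universality on partitions into triangles and trapezoids, but not on triangulations.
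\end{itemize}

\end{document}
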